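\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\A{\mathcal{A}}
\def\W{\mathcal{W}}
\def\dH{\dim_{\mathcal{H}}}
\def\dF{\dim_{\mathcal{F}}}
\def\Bad{\mathbf{Bad}}

\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\renewcommand\hat{\widehat}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\SL}{\operatorname{SL}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Fourier Decay on Badly Approximable Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $\epsilon>0$ we construct a probability measure that gives full mass to the badly approximable numbers and has Fourier decay $|\xi|^{-1/4+\epsilon}$. Thus this set has Fourier dimension at least $\frac12$, while the exponents in the literature correspond to at most $\frac13$. The measure lives on rational affine copies of a continued fraction Cantor set, and every such Cantor set of dimension close to $1$ can be used.

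In this generality the exponent $\frac14$ is optimal: by means of the Dedekind eta function we find continued fraction Cantor sets, of dimension arbitrarily close to $1$, that are null for every measure with Fourier decay $o(|\xi|^{-1/4})$. Whether the badly approximable numbers form a Salem set remains open.
\end{abstract}
\maketitle

\section{Introduction}
A real number $x$ is called badly approximable if there exists $c>0$ such that
$$\left|x-\frac pq\right|\geq\frac{c}{q^2},\ \forall\,p\in\Z,\ q\in\Z_{\geq1}.$$
Equivalently, $x$ is irrational and the partial quotients in its continued fraction expansion are bounded. We write $\Bad$ for the set of these numbers, and $E_M$ for the set of irrationals in $(0,1)$ whose partial quotients are at most $M$. Although $\Bad$ has Lebesgue measure zero, Jarn\'ik \cite{Jar28} proved in 1928 that $\dH E_M\to1$ as $M\to\infty$, so $\dH\Bad=1$.

The Fourier dimension of $\Bad$ is much less understood. As in \cite{EPS15}, for a Borel set $E\subset\R$ it is defined by
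\begin{equation}\label{def-Fourier-dim}
\dF E:=\sup\{t\in[0,1]:\exists\,\mu\in\mathcal P(E)\text{ with }|\hat\mu(\xi)|\lesssim|\xi|^{-t/2}\},
\end{equation}
where $\mathcal P(E)$ consists of the Borel probability measures with $\mu(E)=1$. One always has $\dF E\leq\dH E$, and $E$ is a Salem set when the two dimensions agree. Kaufman \cite{Kau81} showed that the sets of well approximable numbers are Salem. The same question for $\Bad$ is open (see, e.g. \cite{Ham19}). In $\R^n$, $n\geq2$, Hambrook and Yu \cite{HY23} proved that badly approximable vectors do not form a Salem set, but their upper bound $\frac{2n}{n+1}$ gives no information in the real line.

The first lower bound is also due to Kaufman \cite{Kau80}, who constructed measures with polynomial Fourier decay on $E_M$, $M\geq3$. These measures have become a standard tool in metric number theory. For example, they show that $\Bad$ contains normal numbers, and they underlie the work of Pollington and Velani \cite{PV00} on Littlewood's conjecture. In \cite{QR03}, Queff\'elec and Ramar\'e refined the construction and obtained every decay exponent below
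$$\frac{\delta(2\delta-1)}{(2\delta+1)(4-\delta)},\qquad \delta=\dH E_M>\frac12,$$
which yields $\dF\Bad\geq\frac29$. Jordan and Sahlsten \cite{JS16} extended the method to Gibbs measures for the Gauss map. Recently Lequen and Sahlsten \cite{LS26} adapted it to Patterson--Sullivan measures, and replaced $4-\delta$ by $3-\delta$ through a sharper approximation lemma. Their exponent tends to $\frac16$ as $\delta\to1$, which corresponds to Fourier dimension $\frac13$. A different approach, based on sum-product estimates \cite{BD17}\cite{SS24}, works for all $\delta>0$ but does not give a competitive exponent. In this paper we reach the exponent $\frac14$.

\begin{thm}\label{thm-main}
For every $\epsilon>0$ there exists a Borel probability measure $\mu$ on $[0,1]$ such that $\mu(\Bad)=1$,
$$|\hat\mu(\xi)|\lesssim|\xi|^{-\frac14+\epsilon},\quad\text{and}\quad\mu(B(x,r))\lesssim r^{1-\epsilon},\ \forall\,x\in\R,\ 0<r<1.$$
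In particular $\dF\Bad\geq\frac12$.
\end{thm}

Our proof is not special to $E_M$, and in its natural generality the result is sharp. Let $\A$ be a finite set of at least two words of positive integers, all of the same even length. We call
$$E_\A:=\{[0;w_1w_2w_3\cdots]:w_i\in\A\}$$
a continued fraction Cantor set. For instance $E_M=E_\A$ with $\A=\{1,\dots,M\}^2$. Also denote
$$E^\sharp:=\bigcup_{n\geq1}\frac{E+\Z}{n}.$$
It is immediate from the definition that $\Bad^\sharp=\Bad$, hence $E_\A^\sharp\subset\Bad$ for every $\A$.

\begin{thm}\label{thm-sharp}\
\begin{enumerate}[(i)]
\item If $\delta=\dH E_\A>\frac45$, then $\dF E_\A^\sharp\geq\frac{5\delta-4}{2}$.
\item For every $s<1$ there exists $\A$ with $\dH E_\A>s$ and $\dF E_\A^\sharp\leq\frac12$.
\end{enumerate}
Consequently
$$\lim_{s\to1}\ \inf\{\dF E_\A^\sharp:\dH E_\A>s\}=\frac12.$$
\end{thm}

The proof gives the same statements for the modified Fourier dimension of $E_\A$ itself, which is defined in \cite{EPS15} by relaxing $\mu(E)=1$ to $\mu(E)>0$. It also produces a subset of $\Bad$ of Hausdorff dimension $1$ and Fourier dimension exactly $\frac12$. See the end of Section \ref{sec-example}.

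Two limitations should be made clear. First, we do not decide whether $\Bad$ is Salem. By Theorem \ref{thm-sharp}, an argument that applies to all $E_\A^\sharp$ with $\dH E_\A$ close to $1$ cannot go beyond $\frac12$. Second, some authors, including those of \cite{HY23}, require the measure in \eqref{def-Fourier-dim} to live on a compact subset of $E$. This variant is called the compact Fourier dimension in \cite{EPS15}, and it can be smaller. The measures in \cite{Kau80}\cite{QR03} have this extra property. Ours need not, because the bound on the partial quotients of a $\mu$-typical point depends on the point. This makes no difference to statements about $\mu$-almost every $x$, but we claim no new bound for the compact Fourier dimension.

\subsection*{Organization}
Section \ref{sec-prelim} collects basic facts on continued fractions, and reduces the lower bound to the summability of the large Fourier coefficients of one measure. This summability is proved in Section \ref{sec-large-values}, from a large sieve inequality established in Section \ref{sec-sieve}. The upper bound occupies Sections \ref{sec-eta} and \ref{sec-example}, which depend only on Section \ref{subsec-cf}.

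\subsection*{Notation}
\

We write $e(t):=e^{2\pi it}$ and $\hat\mu(\xi):=\int e(-\xi x)\,d\mu(x)$. Non-atomic measures on $[0,1]$ are identified with measures on $\T=\R/\Z$, and $|I|$ is the Lebesgue measure of $I$.

By $X\lesssim Y$ or $X=O(Y)$ we mean that $|X|$ is at most a constant multiple of $Y$, and $X\approx Y$ stands for $X\lesssim Y\lesssim X$. Constants may depend on $\A$ and on the exponents under discussion, unless they are said to be absolute.

\section{Preliminaries}\label{sec-prelim}
\subsection{Continued fraction Cantor sets}\label{subsec-cf}
In this paper a word is a finite sequence of positive integers of even length, possibly empty. For a word $w=(a_1,\dots,a_{2n})$ let
$$\gamma_w(x):=[0;a_1,\dots,a_{2n-1},a_{2n}+x]=\frac{\tilde p_wx+p_w}{\tilde q_wx+q_w},\qquad I_w:=\gamma_w([0,1]),$$
with $\gamma_\emptyset$ the identity. The coefficients are nonnegative integers with $\tilde p_wq_w-p_w\tilde q_w=1$ and $\tilde q_w,p_w\leq q_w$, so we may regard $\gamma_w$ as an element of $\SL_2(\Z)$. We have $\gamma_{vw}=\gamma_v\gamma_w$, $\gamma_w'(x)=(\tilde q_wx+q_w)^{-2}$, and
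\begin{equation}\label{cf-basic}
q_vq_w\leq q_{vw}\leq2q_vq_w,\qquad \tfrac12q_w^{-2}\leq|I_w|\leq q_w^{-2}.
\end{equation}
Moreover $q_w\geq2$ if $w$ is nonempty, and $I_v,I_w$ have disjoint interiors unless one word is an initial segment of the other.

Let $\delta=\dH E_\A$. As $E_\A$ is the attractor of a finite conformal iterated function system with the open set condition, $0<\mathcal H^\delta(E_\A)<\infty$ (see, e.g. \cite{MU96}). Let $\nu_\A$ be the restriction of $\mathcal H^\delta$ to $E_\A$, normalized to have mass $1$. Since $E_\A$ is the disjoint union of the sets $\gamma_w(E_\A)$, $w\in\A$, a change of variables gives
\begin{equation}\label{conformal}
\int f\,d\nu_\A=\sum_{w\in\W}\int f(\gamma_wx)\,\gamma_w'(x)^\delta\,d\nu_\A(x)
\end{equation}
for $\W=\A$. By iteration, \eqref{conformal} also holds for the following two choices of $\W$.

The first is $\W=\A^n$, the set of concatenations of $n$ words from $\A$. With $f=1$ it shows that
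\begin{equation}\label{pressure}
1\leq\sum_{w\in\A^n}q_w^{-2\delta}\leq4,\ \forall\,n\geq1.
\end{equation}

The second is $\W=\W_K$, $K\geq1$, the set of words obtained by concatenating elements of $\A$ and stopping as soon as $q_w^2\geq K$. The intervals $I_w$, $w\in\W_K$, cover $E_\A$ and have disjoint interiors. By \eqref{cf-basic},
\begin{equation}\label{stopping}
K\leq q_w^2\leq C_0K,\ \forall\,w\in\W_K,
\end{equation}
where $C_0$ only depends on $\A$. Each of these intervals has measure $\nu_\A(I_w)\leq K^{-\delta}$, and an interval of length $K^{-1}$ meets $O(1)$ of them. Hence
\begin{equation}\label{Frostman}
\nu_\A(I)\lesssim|I|^\delta\ \text{ for every interval }I.
\end{equation}

\subsection{A criterion on Fourier decay}\label{subsec-criterion}
We shall not improve the pointwise decay of $\hat{\nu_\A}$. The following criterion allows exceptional frequencies, as long as their total contribution is finite.

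\begin{prop}\label{prop-criterion}
Suppose $E\subset[0,1]$ is compact, $\nu\in\mathcal P(E)$, and there exist $0<\delta\leq1$ and $0<\beta<1$ such that
\begin{enumerate}[(i)]
\item $\nu(I)\lesssim|I|^\delta$ for every interval $I$, and
\item $\displaystyle\sum_{k\in\Z\setminus\{0\}:\ |\hat\nu(k)|>|k|^{-\beta}}|\hat\nu(k)|<\infty$.
\end{enumerate}
Then for every $0<\beta'<\beta$ there exists $\mu\in\mathcal P(E^\sharp\cap[0,1])$ such that $|\hat\mu(\xi)|\lesssim|\xi|^{-\beta'}$ and $\mu(I)\lesssim|I|^\delta$ for every interval $I$.
\end{prop}

The proof uses averages of dilations by primes. This device, together with the estimate \eqref{stability} below, goes back to Kaufman's work \cite{Kau81} on well approximable numbers. See also Chapter 9 in \cite{Wol03} and the stability lemma in Section 6 of \cite{LL25}. In those constructions the averages are multiplied, whereas we add them.

\begin{proof}[Proof of Proposition \ref{prop-criterion}]
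We work on $\T$. By (ii), if $k_0$ is large then
$$G(x):=\sum_{|k|\geq k_0:\ |\hat\nu(k)|>|k|^{-\beta}}\hat\nu(k)\,e(kx)$$
is a real continuous function with $\|G\|_{L^\infty}\leq\frac14$. The signed measure $\sigma:=\nu-G\,dx$ satisfies $\hat\sigma(0)=1$ and $|\hat\sigma(k)|\lesssim|k|^{-\beta}$ for $k\neq0$.

For a finite signed measure $\rho$ on $\T$, a prime $p$ and $Q\geq2$, define $\rho_p$ and $D_Q\rho$ by
$$\int f\,d\rho_p:=\frac1p\sum_{m=0}^{p-1}\int f\Big(\frac{x+m}{p}\Big)\,d\rho(x),\qquad D_Q\rho:=\frac1{\#\Pi_Q}\sum_{p\in\Pi_Q}\rho_p,$$
where $\Pi_Q$ is the set of primes in $[Q,2Q]$. Then $\hat{\rho_p}(k)$ equals $\hat\rho(k/p)$ if $p\mid k$, and vanishes otherwise. In particular $(G\,dx)_p=G(px)\,dx$, so
\begin{equation}\label{D-nu}
D_Q\nu=D_Q\sigma+G_Q\,dx
\end{equation}
for a real continuous function $G_Q$ with $\|G_Q\|_{L^\infty}\leq\frac14$.

Denote $\|\rho\|_*:=\sup_{k\in\Z}(1+|k|)^{\beta'}|\hat\rho(k)|$. An integer $k\neq0$ has at most $\log_2|k|$ prime factors, and $\#\Pi_Q\gtrsim Q/\log Q$. Therefore
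$$|\hat{D_Q\sigma}(k)|\lesssim\frac{\log Q}{Q}\cdot\log(2|k|)\cdot\Big(\frac{Q}{|k|}\Big)^\beta\lesssim Q^{\beta-1}\log Q\cdot|k|^{-\beta'},\ \forall\,k\neq0,$$
which means $\|D_Q\sigma-dx\|_*\to0$ as $Q\to\infty$. Multiplication by $e(mx)$ increases $\|\cdot\|_*$ by a factor of at most $(1+|m|)^{\beta'}$. Thus for every trigonometric polynomial $f$,
\begin{equation}\label{stability}
\lim_{Q\to\infty}\|f\cdot(D_Q\sigma-dx)\|_*=0.
\end{equation}

Now we replace the Lebesgue measure, one portion at a time, by dilated copies of $\nu$. Let $r_0:=1$. Once a strictly positive continuous function $r_j$ on $\T$ is given, choose a real trigonometric polynomial $f_j$ with $\frac25r_j\leq f_j\leq\frac35r_j$. Then choose $Q_j$ by \eqref{stability} such that
$$\|f_j\cdot(D_{Q_j}\sigma-dx)\|_*\leq2^{-j},$$
and set
$$r_{j+1}:=r_j-f_j\cdot(1+G_{Q_j}).$$
As $\frac14r_j\leq r_{j+1}\leq\frac7{10}r_j$, the process continues, and $0<f_j\leq r_j\leq(\frac7{10})^j$. Hence
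$$\mu_0:=\sum_{j=0}^\infty f_j\cdot D_{Q_j}\nu$$
is a nonzero finite positive measure, with all its mass on $E^\sharp$. By \eqref{D-nu},
$$f_j\cdot D_{Q_j}\nu=f_j\cdot(D_{Q_j}\sigma-dx)+(r_j-r_{j+1})\,dx.$$
The last terms add up to $dx$, and it follows that $\|\mu_0-dx\|_*\leq2$.

For every interval $I\subset[0,1]$, (i) gives $\nu_p(I)\lesssim p^{-1}\big((p|I|)^\delta+p|I|\big)\lesssim|I|^\delta$ uniformly in $p$, and thus $\mu_0(I)\lesssim|I|^\delta$. Finally take a nonnegative $\phi\in C_0^\infty(0,1)$ with $\int\phi\,d\mu_0=1$, and let $d\mu:=\phi\,d\mu_0$. Expanding $\phi(x)e(-\xi x)$ in a Fourier series on $[0,1]$, we obtain
$$|\hat\mu(\xi)|=\Big|\sum_{k\in\Z}\hat{\mu_0}(k)\,\hat\phi(\xi-k)\Big|\lesssim\sum_{k\in\Z}\frac{(1+|k|)^{-\beta'}}{(1+|\xi-k|)^{3}}\lesssim(1+|\xi|)^{-\beta'}.$$
\end{proof}

\subsection{The key idea on large Fourier coefficients}
To estimate $\hat{\nu_\A}(k)$, Kaufman applies \eqref{conformal}, passes from $\nu_\A$ to the Lebesgue measure, and bounds the inner product of $e(k\gamma_v)$ and $e(k\gamma_w)$ for each pair $v,w$ by van der Corput's lemma. When $\delta$ is close to $1$ and $k\approx N$, the outcome is roughly
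$$|\hat{\nu_\A}(k)|^2\lesssim K^{-1}+K^{1/2}N^{-1/2},$$
and the best choice of $K$ leads to the exponent $\frac16$. We keep this framework, but test $\nu_\A$ against all of its large frequencies at once, as in the Hal\'asz--Montgomery method for Dirichlet polynomials \cite{Mon71}. The new ingredient is arithmetic. The inner product for $v,w$ is governed by the integer matrix $\gamma_v\gamma_w^{-1}$. If its lower left entry $c$ is fixed, one can sum over the diagonal entries by Plancherel's theorem modulo $c$. This removes the factor $K^{1/2}$ from the interaction of distinct frequencies. It gains nothing for a single frequency, which is why Proposition \ref{prop-criterion} is needed.

\section{Lower bound: a large sieve inequality}\label{sec-sieve}
Denote $J:=[-\frac12,\frac32]$.

\begin{thm}\label{thm-sieve}
Let $K,N,C_0\geq1$. Suppose $\W$ is a set of words with $K\leq q_w^2\leq C_0K$, such that the intervals $I_w$, $w\in\W$, have disjoint interiors. Suppose also $\|\psi_w\|_{C^1(J)}\leq1$ for all $w\in\W$. Then for every
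$$P(x)=\sum_{N\leq k<2N}\alpha_k\,e(kx)$$
and every $\epsilon>0$,
$$\int_0^1\Big|\sum_{w\in\W}\psi_w(x)P(\gamma_wx)\Big|^2dx\lesssim\big(K+K^3N^{-\frac12}\big)\|\alpha\|_{l^2}^2+K^2N^{-\frac12+\epsilon}\|\alpha\|_{l^1}^2,$$
where the implicit constant only depends on $C_0$ and $\epsilon$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm-sieve}]
For $x\in J$ we have
\begin{equation}\label{denominator}
\tfrac12q_w\leq\tilde q_wx+q_w\leq\tfrac52q_w,
\end{equation}
so $\gamma_w'\approx K^{-1}$ and $|\gamma_w''|\lesssim K^{-1}$ on $J$. The interval $J_w:=\gamma_w(J)$ lies in $[-2,3]$, has length $O(K^{-1})$, and contains $I_w$. As the $I_w$ have disjoint interiors and length $\approx K^{-1}$, the $J_w$ have bounded overlap:
\begin{equation}\label{overlap}
\sum_{w\in\W}\mathbf 1_{J_w}\lesssim1.
\end{equation}

Fix a nonnegative $\phi\in C_0^\infty(-\frac12,\frac32)$ that equals $1$ on $[0,1]$. After inserting $\phi$ and expanding the square, it suffices to estimate $\sum_{v,w\in\W}|T(v,w)|$, where
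$$T(v,w):=\int\phi(x)\,\psi_v(x)\,\overline{\psi_w(x)}\,P(\gamma_vx)\,\overline{P(\gamma_wx)}\,dx.$$
With $y=\gamma_wx$ and $g:=\gamma_v\gamma_w^{-1}$ it becomes
\begin{equation}\label{T-v-w}
T(v,w)=\int h_{v,w}(y)\,P(gy)\,\overline{P(y)}\,dy,\qquad h_{v,w}:=\frac{\phi\,\psi_v\,\overline{\psi_w}}{\gamma_w'}\circ\gamma_w^{-1}.
\end{equation}
Here $h_{v,w}$ is a $C^1$ function supported in the interior of $J_w$, with
\begin{equation}\label{amplitude}
|h_{v,w}|\lesssim K,\qquad|h_{v,w}'|\lesssim K^2.
\end{equation}
By \eqref{overlap} and \eqref{amplitude}, the diagonal terms contribute
\begin{equation}\label{diagonal}
\sum_{w\in\W}|T(w,w)|\lesssim K\int_{-2}^3|P|^2\lesssim K\|\alpha\|_{l^2}^2.
\end{equation}

Now suppose $v\neq w$. We represent the map $g$ by a matrix $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$ with $c\geq0$. If $c=0$, then $g$ is an integer translation that takes $I_w\subset[0,1]$ onto $I_v\subset[0,1]$. This forces $I_v=I_w$, which is impossible. Hence
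$$1\leq c=|\tilde q_vq_w-q_v\tilde q_w|\leq C_0K,$$
and
\begin{equation}\label{g-formula}
gy=\frac ac-\frac1{c(cy+d)}.
\end{equation}
For $y=\gamma_wx\in J_w$ the chain rule gives $|cy+d|=(\tilde q_vx+q_v)/(\tilde q_wx+q_w)$. So by \eqref{denominator},
\begin{equation}\label{def-U}
cy+d\in U:=\{u\in\R:C_1^{-1}\leq|u|\leq C_1\},\qquad C_1:=5\sqrt{C_0}.
\end{equation}
Since $|y|,|gy|\leq3$, it follows from \eqref{g-formula} and \eqref{def-U} that $|a|,|d|\leq(3+C_1)c$. Let $\mathcal G_c$ be the set of all matrices in $\SL_2(\Z)$ with lower left entry $c$ that obey these two bounds. Such a matrix is determined by $(a,d)$, and $ad\equiv1\pmod c$. Therefore
\begin{equation}\label{G-c}
\#\mathcal G_c\lesssim c,\ \text{ and each class }(a,d)\bmod c\text{ occurs }O(1)\text{ times in }\mathcal G_c.
\end{equation}

Next we remove the amplitude $h_{v,w}$. For $a,d\in\Z$ and $u\in U$ define
$$S_c(a,d;u):=\int_{\sgn u}^uP\Big(\frac ac-\frac1{ct}\Big)\,\overline{P\Big(\frac{t-d}c\Big)}\,dt,$$
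which only depends on $a,d$ modulo $c$. The function $cy+d$ does not change sign on $J_w$, and by \eqref{g-formula} the derivative of $y\mapsto S_c(a,d;cy+d)$ on $J_w$ is $c\,P(gy)\overline{P(y)}$. Integrating by parts in \eqref{T-v-w} and using \eqref{amplitude},
$$|T(v,w)|\lesssim\frac{K^2}c\int_{J_w}|S_c(a,d;cy+d)|\,dy.$$
Once $g$ is fixed, $w$ determines $v$. So by \eqref{overlap} and \eqref{def-U}, the pairs $(v,w)$ giving the same $g$ contribute $\lesssim K^2c^{-2}\int_U|S_c(a,d;u)|\,du$ in total, and
\begin{equation}\label{off-diagonal}
\sum_{v\neq w}|T(v,w)|\lesssim K^2\sum_{1\leq c\leq C_0K}c^{-2}\int_U\sum_{g\in\mathcal G_c}|S_c(a,d;u)|\,du.
\end{equation}

It remains to estimate the inner sum for fixed $c$ and $u$. By the definition of $P$,
$$S_c(a,d;u)=\sum_{k,l}\alpha_k\overline{\alpha_l}\,V(k,l)\,e\Big(\frac{ka+ld}c\Big),\qquad V(k,l):=\int_{\sgn u}^ue\Big(-\frac k{ct}-\frac{lt}c\Big)dt.$$
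Notice that $V(k,l)$ does not depend on $a,d$. The second derivative of its phase has absolute value $2k/(c|t|^3)\gtrsim N/c$. Van der Corput's lemma (see, e.g. Chapter VIII in \cite{Ste93}) states that $|\int_Ie(\Phi)|\lesssim(\inf_I|\Phi''|)^{-1/2}$ for every interval $I$ and every real smooth $\Phi$. Hence
$$|V(k,l)|\lesssim(c/N)^{1/2}.$$
We group $k,l$ by their residues modulo $c$ and apply Plancherel's theorem on $(\Z/c\Z)^2$. With $A_c(m):=\sum_{k\equiv m\ (\mathrm{mod}\ c)}|\alpha_k|$, this gives
\begin{align*}
\sum_{a,d\bmod c}|S_c(a,d;u)|^2&=c^2\sum_{m,m'\bmod c}\Big|\sum_{k\equiv m,\ l\equiv m'}\alpha_k\overline{\alpha_l}\,V(k,l)\Big|^2\\
&\lesssim\frac{c^3}N\Big(\sum_{m\bmod c}A_c(m)^2\Big)^2.
\end{align*}
Then by Cauchy--Schwarz and \eqref{G-c},
$$\sum_{g\in\mathcal G_c}|S_c(a,d;u)|\lesssim c^2N^{-\frac12}\sum_{m\bmod c}A_c(m)^2=c^2N^{-\frac12}\sum_{k,l:\ c\mid k-l}|\alpha_k||\alpha_l|.$$
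We plug this into \eqref{off-diagonal} and sum over $c$ first. A term with $k=l$ is counted at most $C_0K$ times. A term with $k\neq l$ is counted at most once for each divisor of $|k-l|<N$, that is $O(N^\epsilon)$ times. Therefore
$$\sum_{v\neq w}|T(v,w)|\lesssim K^2N^{-\frac12}\big(K\|\alpha\|_{l^2}^2+N^\epsilon\|\alpha\|_{l^1}^2\big),$$
which together with \eqref{diagonal} completes the proof.
\end{proof}

\section{Lower bound: large Fourier coefficients of $\nu_\A$}\label{sec-large-values}
In this section we verify the second condition in Proposition \ref{prop-criterion}.

\begin{thm}\label{thm-large-values}
Suppose $\delta=\dH E_\A>\frac45$ and $0<\beta<\beta_0:=\frac{5\delta-4}4$. Then for all $N\geq1$,
$$\sum_{N\leq k<2N:\ |\hat{\nu_\A}(k)|>k^{-\beta}}|\hat{\nu_\A}(k)|\lesssim N^{\beta-\beta_0}.$$
\end{thm}

Write $\nu=\nu_\A$. We shall deduce the theorem from the following lemma.

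\begin{lem}\label{lem-dual}
For all $N\geq1$, $P(x)=\sum_{N\leq k<2N}\alpha_ke(kx)$ and $\epsilon>0$,
$$\Big|\int P\,d\nu\Big|^2\lesssim N^{-\beta_0}\|\alpha\|_{l^2}^2+N^{-\beta_0-\frac14+\epsilon}\|\alpha\|_{l^1}^2.$$
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem-dual}]
Take $K:=N^{1/4}$ and $L:=N^{3/4}$. By \eqref{conformal},
$$\int P\,d\nu=\int F\,d\nu,\qquad F(x):=\sum_{w\in\W_K}\gamma_w'(x)^\delta P(\gamma_wx).$$
By \eqref{stopping} and \eqref{denominator}, the functions $(\gamma_w')^\delta$, $((\gamma_w')^\delta)'$ and $K(\gamma_w')^{\delta+1}$ all have norm $O(K^{-\delta})$ in $C^1(J)$. Also the coefficients of $P'$ are $O(N|\alpha_k|)$. We apply Theorem \ref{thm-sieve} to $F$, and to each of the two sums in
$$F'=\sum_{w\in\W_K}\big((\gamma_w')^\delta\big)'\cdot P\circ\gamma_w+\sum_{w\in\W_K}(\gamma_w')^{\delta+1}\cdot P'\circ\gamma_w.$$
As $K^3N^{-1/2}=K$ and $N/K=L$, the result is
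\begin{equation}\label{F-L2}
\int_0^1\big(|F|^2+L^{-2}|F'|^2\big)\lesssim K^{2-2\delta}\big(N^{-\frac14}\|\alpha\|_{l^2}^2+N^{-\frac12+\epsilon}\|\alpha\|_{l^1}^2\big).
\end{equation}
Divide $[0,1]$ into intervals $I$ of length $\approx L^{-1}$. On each of them $\nu(I)\lesssim L^{-\delta}$ by \eqref{Frostman}, and
$$\sup_I|F|^2\leq2|I|^{-1}\int_I|F|^2+2|I|\int_I|F'|^2.$$
Summing over $I$, we obtain
$$\Big|\int F\,d\nu\Big|^2\leq\int|F|^2\,d\nu\lesssim L^{1-\delta}\int_0^1\big(|F|^2+L^{-2}|F'|^2\big).$$
The lemma now follows from \eqref{F-L2}, because $L^{1-\delta}K^{2-2\delta}=N^{\frac54(1-\delta)}=N^{\frac14-\beta_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-large-values}]
We may assume $N$ is large. For $N\leq k<2N$, let $\alpha_k:=\hat\nu(k)$ if $|\hat\nu(k)|>k^{-\beta}$, and $\alpha_k:=0$ otherwise. Denote $\Sigma:=\|\alpha\|_{l^2}^2$. Then
$$\int P\,d\nu=\sum_k\alpha_k\overline{\hat\nu(k)}=\Sigma\quad\text{and}\quad\|\alpha\|_{l^1}\leq(2N)^\beta\,\Sigma,$$
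so Lemma \ref{lem-dual} gives
$$\Sigma^2\lesssim N^{-\beta_0}\,\Sigma+N^{2\beta-\beta_0-\frac14+\epsilon}\,\Sigma^2.$$
Since $\beta<\beta_0\leq\frac14$, we can fix $\epsilon$ such that the last exponent is negative. For large $N$ that term is absorbed by the left hand side. Hence $\Sigma\lesssim N^{-\beta_0}$ and $\|\alpha\|_{l^1}\lesssim N^{\beta-\beta_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main} and Theorem \ref{thm-sharp}(i)]
Let $0<\beta<\beta_0$. We sum the estimate in Theorem \ref{thm-large-values} over $N=1,2,4,\dots$ and use $|\hat\nu(-k)|=|\hat\nu(k)|$. This shows that $\nu$ satisfies (ii) in Proposition \ref{prop-criterion}, while (i) is \eqref{Frostman}. So for every $0<\beta'<\frac{5\delta-4}4$ there exists $\mu\in\mathcal P(E_\A^\sharp\cap[0,1])$ with
$$|\hat\mu(\xi)|\lesssim|\xi|^{-\beta'}\quad\text{and}\quad\mu(B(x,r))\lesssim r^\delta.$$
This proves Theorem \ref{thm-sharp}(i). Theorem \ref{thm-main} is the case $E_\A=E_M$ with $M$ large, since $E_M^\sharp\subset\Bad$ and $\dH E_M\to1$.
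\end{proof}

\section{Upper bound: the Dedekind eta function}\label{sec-eta}
The obstruction to further decay is a modular form of weight $\frac12$ whose frequencies are proportional to the squares. We shall build a Cantor set along which its multiplier is trivial. A related use of semigroups that preserve the Kronecker symbol was made by Rickards and Stange \cite{RS24}, to find obstructions to local-global conjectures on continued fractions. All implicit constants in this section are absolute.

\subsection{The multiplier}
On the upper half plane let
$$\eta(z):=e(z/24)\prod_{n\geq1}(1-e(nz))=\sum_{n\geq1}\chi(n)\,e(n^2z/24),$$
where $\chi(n)=1$ if $n\equiv\pm1\pmod{12}$, $\chi(n)=-1$ if $n\equiv\pm5\pmod{12}$, and $\chi(n)=0$ otherwise. The second equality is Euler's pentagonal number theorem. It is classical that $\eta^{24}$ is a cusp form of weight $12$ for $\SL_2(\Z)$ without zeros (see, e.g. \cite{Apo90}). In particular $(\Im z)^{6}|\eta(z)|^{24}$ is bounded. With Cauchy's estimate this gives
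\begin{equation}\label{eta-bound}
|\eta(z)|\lesssim(\Im z)^{-\frac14},\qquad|\eta'(z)|\lesssim(\Im z)^{-\frac54}.
\end{equation}
Also, for every word $w$ there is a $24$th root of unity $\omega(w)$ such that
\begin{equation}\label{eta-transform}
\eta(\gamma_wz)=\omega(w)\,j_w(z)^{\frac12}\,\eta(z),\qquad j_w(z):=\tilde q_wz+q_w,
\end{equation}
with the principal branch of the square root.

In the identity $j_{vw}(z)=j_v(\gamma_wz)j_w(z)$ all three numbers have arguments in $[0,\pi)$. So the arguments add exactly, and
$$\omega(vw)=\omega(v)\,\omega(w).$$
Denote by $u_m$ the word $(1,m)$. Then $\gamma_{u_{m+1}}(z)=\gamma_{u_m}(z+1)$ and $j_{u_{m+1}}(z)=j_{u_m}(z+1)$. As $\eta(z+1)=e(\frac1{24})\eta(z)$, we have $\omega(u_{m+1})=e(\frac1{24})\omega(u_m)$. Therefore
\begin{equation}\label{all-roots}
\omega(u_1),\dots,\omega(u_{24})\text{ run through all $24$th roots of unity}.
\end{equation}

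\subsection{An auxiliary function $H$}
For $x\in\R$ and $0<r\leq1$, define
\begin{equation}\label{def-H}
H(x,r):=\int_r^1\eta(x+iy)\,y^{-\frac34}\,dy=\sum_{n\geq1}\chi(n)\,c_n(r)\,e(n^2x/24),
\end{equation}
where
\begin{equation}\label{c-n}
0\leq c_n(r):=\int_r^1e^{-\pi n^2y/12}\,y^{-\frac34}\,dy\lesssim n^{-\frac12}e^{-\pi n^2r/24}.
\end{equation}
By \eqref{eta-bound},
\begin{equation}\label{H-regular}
|H(x,r)-H(x,r')|\lesssim|\log(r/r')|,\qquad|H(x,r)-H(x',r)|\lesssim|x-x'|/r.
\end{equation}
For a word $w$ let
$$\Theta(w):=H(\gamma_w(0),q_w^{-2}).$$
It follows from \eqref{H-regular} and \eqref{cf-basic} that
\begin{equation}\label{H-Theta}
|H(x,r)-\Theta(w)|\lesssim1+|\log(rq_w^2)|,\ \forall\,x\in I_w,\ 0<r\leq1.
\end{equation}
We need two properties of $\Theta$.

\begin{lem}\label{lem-cocycle}
There exists an absolute constant $C_2$ such that for all words $v,w$,
$$|\Theta(vw)-\Theta(v)-\omega(v)\Theta(w)|\leq C_2.$$
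\end{lem}

\begin{lem}\label{lem-unbounded}
$\sup_w|\Theta(w)|=\infty$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem-cocycle}]
Denote $x:=\gamma_w(0)\in[0,1]$, $r:=q_w^{-2}$, and
$$\rho:=\gamma_v'(x)=j_v(x)^{-2},\qquad\lambda:=\tilde q_v/j_v(x)\in[0,1].$$
By the chain rule $\rho r=q_{vw}^{-2}$, so
\begin{equation}\label{split}
\Theta(vw)=H(\gamma_vx,\rho r)=H(\gamma_vx,\rho)+\int_r^1\rho^{\frac14}\,\eta(\gamma_vx+i\rho y)\,y^{-\frac34}\,dy.
\end{equation}
As $\gamma_vx\in I_v$ and $\rho\approx q_v^{-2}$, the first term on the right is $\Theta(v)+O(1)$ by \eqref{H-Theta}.

For $0<y\leq1$ let $z:=x+iy/(1-i\lambda y)$. Then $j_v(z)=j_v(x)/(1-i\lambda y)$, and
$$\gamma_vz-\gamma_vx=\frac{z-x}{j_v(z)j_v(x)}=i\rho y.$$
Moreover $\Im z\geq y/2$ and $|z-(x+iy)|\leq y^2$. So by \eqref{eta-transform} and \eqref{eta-bound},
$$\rho^{\frac14}\,\eta(\gamma_vx+i\rho y)=\omega(v)(1-i\lambda y)^{-\frac12}\eta(z)=\omega(v)\,\eta(x+iy)+O(y^{\frac34}).$$
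Hence the integral in \eqref{split} equals $\omega(v)H(x,r)+O(1)=\omega(v)\Theta(w)+O(1)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-unbounded}]
Whenever $\chi(n)\neq0$ we have $n^2\equiv1\pmod{24}$, so the exponentials occurring in \eqref{def-H} are orthonormal on $[0,1]$. As $r$ decreases to $0$, $c_n(r)$ increases to a limit $\gtrsim n^{-1/2}$. Therefore
\begin{equation}\label{L2-divergence}
\int_0^1|H(x,r)|^2\,dx=\sum_{n\geq1}\chi(n)^2c_n(r)^2\to\infty,\ \text{as }r\to0.
\end{equation}

Assume $\Theta$ is bounded, and fix $r$. For irrational $x\in(0,1)$, let $w=w(x)$ be the longest word with $x\in I_w$ and $rq_w^2\leq1$. For $m\geq0$, let $X_m$ be the set of $x$ with
\begin{equation}\label{X-m}
2^m\leq(rq_w^2)^{-1}<2^{m+1}.
\end{equation}
By \eqref{H-Theta}, $|H(x,r)|\lesssim1+m$ on $X_m$.

Suppose $x\in X_m$, and let $a,b$ be the two partial quotients of $x$ that follow $w$. By \eqref{cf-basic} we have $ab\,q_w\leq q_{w(a,b)}\leq4ab\,q_w$. The upper bound and the maximality of $w$ imply $16(ab)^2>2^m$, and the lower bound implies $|I_{w(a,b)}|\leq2(ab)^{-2}|I_w|$. Among the words satisfying \eqref{X-m} none is an initial segment of another, because appending a nonempty word at least doubles $q_w$. So their intervals have total length at most $1$, and
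$$|X_m|\lesssim\sum_{a,b\geq1:\ 16(ab)^2>2^m}(ab)^{-2}\lesssim2^{-\frac m4}\sum_{a,b\geq1}(ab)^{-\frac32}\lesssim2^{-\frac m4}.$$
Thus $\int_0^1|H(x,r)|^2dx\lesssim\sum_m(1+m)^22^{-m/4}$ uniformly in $r$, which contradicts \eqref{L2-divergence}.
\end{proof}

\section{Upper bound: the Cantor set}\label{sec-example}
The following is a more precise form of Theorem \ref{thm-sharp}(ii).

\begin{thm}\label{thm-example}
For every $0<s<1$ there exists $\A$ with $\dH E_\A>s$, such that $\mu(E_\A^\sharp)=0$ for every finite Borel measure $\mu$ on $\R$ with $\hat\mu(\xi)=o(|\xi|^{-1/4})$ as $|\xi|\to\infty$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm-example}]
We first construct $\A$. By Lemma \ref{lem-unbounded} there are words with $|\Theta|$ arbitrarily large. By \eqref{all-roots} and Lemma \ref{lem-cocycle}, appending a suitable $u_m$, $m\leq24$, makes the multiplier trivial and changes $\Theta$ by $O(1)$. So we can fix a word $v$ with
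$$\omega(v)=1,\qquad|\Theta(v)|\geq4C_2+1+2\max_{m\leq24}|\Theta(u_m)|.$$
Let $\zeta$ be the unimodular number with $\zeta\Theta(v)=|\Theta(v)|$.

Given any word $w$, by \eqref{all-roots} we can choose $m\leq24$ such that $\Re\big(\zeta\omega(u_m)\Theta(w)\big)\geq0$, and then $m'\leq24$ such that $\omega(u_mwu_{m'})=1$. Set
$$w^*:=v\,u_m\,w\,u_{m'}.$$
Three applications of Lemma \ref{lem-cocycle} show that $\Theta(w^*)$ differs from
$$\Theta(v)+\Theta(u_m)+\omega(u_m)\Theta(w)+\omega(u_mw)\Theta(u_{m'})$$
by at most $3C_2$. Hence
\begin{equation}\label{w-star}
\omega(w^*)=1\quad\text{and}\quad\Re\big(\zeta\Theta(w^*)\big)\geq C_2+1.
\end{equation}
Also $w\mapsto w^*$ is injective, and $q_{w^*}\lesssim q_w$ uniformly in $w$ by \eqref{cf-basic}.

Choose $M$ with $\delta_M:=\dH E_M>s$, and take
$$\A:=\{w^*:w\in\{1,\dots,M\}^{2n}\}.$$
These words have the same length. Since $q_w\geq2^n$ for $w\in\{1,\dots,M\}^{2n}$, the lower bound in \eqref{pressure} for $E_M$ gives
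$$\sum_{w^*\in\A}q_{w^*}^{-2s}\gtrsim\sum_{w\in\{1,\dots,M\}^{2n}}q_w^{-2s}\geq4^{n(\delta_M-s)},$$
with a constant independent of $n$. Fix $n$ so large that the left hand side exceeds $4$. Then the upper bound in \eqref{pressure} for $E_\A$ forces $\dH E_\A>s$.

Next we show that $H$ is large on $E_\A$. Let $x\in E_\A$, and let $W_k\in\A^k$ consist of the first $k$ blocks of its expansion. By \eqref{w-star}, Lemma \ref{lem-cocycle} and induction,
$$\Re\big(\zeta\Theta(W_k)\big)\geq k,\ \forall\,k\geq0.$$
Given $0<r\leq1$, take the largest $k$ with $rq_{W_k}^2\leq1$. By \eqref{cf-basic} we have $rq_{W_k}^2\approx1$ and $k+1\gtrsim\log(1/r)$. So by \eqref{H-Theta} there exist $c,C>0$, only depending on $\A$, such that
\begin{equation}\label{H-large}
\Re\big(\zeta H(x,r)\big)\geq c\log(1/r)-C,\ \forall\,x\in E_\A,\ 0<r\leq1.
\end{equation}

Finally suppose $\hat\mu(\xi)=o(|\xi|^{-1/4})$. For each fixed $t\in\R$ we have $\hat\mu(-t-n^2/24)=o(n^{-1/2})$ as $n\to\infty$. Thus by \eqref{def-H} and \eqref{c-n},
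$$\Big|\int e(tx)H(x,r)\,d\mu(x)\Big|\lesssim\sum_{n\geq1}n^{-\frac12}e^{-\pi n^2r/24}\,\Big|\hat\mu\Big(-t-\frac{n^2}{24}\Big)\Big|=o(\log(1/r))$$
as $r\to0$. The exponentials $e(tx)$, $t\in\R$, span a dense subspace of $L^1(\mu)$. Moreover $H(x,r)/\log(1/r)$ is uniformly bounded, by \eqref{H-regular} and $H(x,1)=0$. It follows that
$$\lim_{r\to0}\frac1{\log(1/r)}\int f(x)H(x,r)\,d\mu(x)=0,\ \forall\,f\in L^1(\mu).$$
Taking $f=\mathbf 1_{E_\A}$ and comparing with \eqref{H-large}, we conclude that $\mu(E_\A)=0$. Every invertible affine image of $\mu$ has the same Fourier decay, so every affine copy of $E_\A$ is $\mu$-null as well. Hence $\mu(E_\A^\sharp)=0$.
\end{proof}

As a consequence, let $\A_i$ be given by Theorem \ref{thm-example} with $\dH E_{\A_i}\to1$, and consider $\bigcup_iE_{\A_i}^\sharp\subset\Bad$. This set has Hausdorff dimension $1$. Its Fourier dimension is at most $\frac12$ by Theorem \ref{thm-example} and at least $\frac12$ by Theorem \ref{thm-sharp}(i), so it equals $\frac12$.

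\end{document}
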